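\documentclass[prd,a4paper,onecolumn,nofootinbib]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,lmodern}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}

\begin{document}

\title{A uniqueness theorem and the exact degeneracy conditions\\ for the beyond generalized Proca field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The beyond generalized Proca theory has been derived systematically, and shown to keep its primary constraint under dynamical gravity, only up to its fourth level. In this paper, we treat both questions at all levels. We start from every four-dimensional Lagrangian that is polynomial in a vector field, the curvature, and their covariant derivatives of any order, with or without parity invariance. We prove that second-order field equations and the Hessian condition leave only the usual $\cL_2$ sector and thirteen functions of the norm of the field. The equations remain second order in the St\"uckelberg formulation only for the generalized Proca action supplemented with one known term, which is a Proca analogue of Horndeski's theorem. We then find necessary and sufficient conditions for the kinetic matrix to be degenerate on arbitrary backgrounds, assuming that the tensor and vector modes have kinetic terms. The sixth-level term of the beyond generalized Proca theory always destroys the primary constraint. Its two beyond Horndeski-like terms preserve the constraint only if they obey one algebraic relation and the generalized Proca couplings $g_5$ and $G_6$ vanish.
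\end{abstract}

\maketitle

\section{Introduction}
General Relativity is singled out by a uniqueness theorem: in four dimensions, Einstein's equations with a cosmological constant are the only second-order equations that follow from a covariant action for the metric alone~\cite{Lovelock}. Attempts to explain dark energy by modifying gravity therefore bring in new fields~\cite{reviews}, whose interactions must be chosen so as to avoid Ostrogradsky's instability~\cite{Woodard}. For a scalar field this choice is well understood. Horndeski's theorem lists the actions with second-order equations~\cite{Horndeski74}, and it is known which combinations of the beyond Horndeski terms~\cite{GLPV} have the degenerate kinetic matrix that removes the unwanted mode~\cite{LN,CHKT,BenAchour}.

The vector counterparts of these theories are the generalized Proca (GP) theory~\cite{Tasinato,Heisenberg,Allys15,BJH,Allys16}, which contains Horndeski's gauge-invariant coupling~\cite{Horndeski76}, and the beyond generalized Proca (BGP) theory~\cite{HKT}. Both have been applied to cosmology and to compact objects~\cite{applications}, and have been extended to SU(2) multiplets~\cite{SU2}. They rest on the Hessian condition, which prevents $A_0$ from propagating on a fixed metric. Other ways of realizing the constraint lead to the extended vector-tensor~\cite{KNY} and Proca-Nuevo~\cite{PN} theories.

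Two basic questions about the GP and BGP theories have remained open. The first is completeness. A final list of first-order interactions was conjectured in Ref.~\cite{Allys16}, and first-order Lagrangians in flat spacetime were studied further in Refs.~\cite{Errasti,BJdRH}. Dom\`enech \emph{et al.}~\cite{Domenech} noticed that one BGP term should really be counted as a GP term. Gallego Cadavid and Rodr\'iguez~\cite{GCR} derived the fourth level of the BGP theory systematically, by keeping the flat space-time currents during the covariantization, and proposed that the fifth and sixth levels be treated in the same way. None of these works covers general curvature couplings or higher derivatives in the Lagrangian. Completeness is also unsettled for a gauge-invariant vector coupled to scalars; see Refs.~\cite{Horndeski26,Mironov} for recent work.

The second question is whether the constraint survives when the metric is dynamical. Heisenberg, Kase, and Tsujikawa~\cite{HKT} counted the BGP modes around Friedmann-Lema\^itre-Robertson-Walker (FLRW) backgrounds and left the general case open. Kimura, Naruko, and Yoshida~\cite{KNY} proved degeneracy up to the fourth level, i.e., for Lagrangians with at most two derivatives.

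The purpose of this paper is to answer both questions. We prove three results.
\begin{enumerate}
\item Every polynomial Lagrangian, of any derivative order, with second-order field equations that satisfy the Hessian condition is equivalent to \eq{general}.
\item The equations stay second order after the St\"uckelberg field is introduced only for \eq{GP}, the GP action in the form given in Ref.~\cite{Domenech}.
\item If the tensor and vector modes have kinetic terms, the theory (\ref{general}) is degenerate precisely when Eqs.~(\ref{deg1}) and (\ref{deg2}) hold. In particular, the generic BGP theory is not degenerate.
\end{enumerate}

Several ingredients come from earlier work. The role of the currents is that of Ref.~\cite{GCR}, and we write them as differential forms, as was done for scalar fields in Ref.~\cite{Ezquiaga}. Constraining the derivatives of the field equations, rather than listing Lagrangians, is the method of Refs.~\cite{Lovelock,Horndeski74,AD,nogo}. The degeneracy criterion is that of Refs.~\cite{LN,KNY}.

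Section~\ref{gp} sets out the hypotheses and the tools. Section~\ref{cur} treats the currents at all levels. Section~\ref{imp} contains the proofs of the three results, and Section~\ref{con} the conclusions. Our signature is $(-,+,+,+)$, and
\begin{equation}
X\equiv-\tfrac12A_\mu A^\mu\,,\qquad M_{\mu\nu}\equiv\nabla_\mu A_\nu=S_{\mu\nu}+\tfrac12F_{\mu\nu}\,,\qquad \tilde F^{\mu\nu}\equiv\tfrac12\epsilon^{\mu\nu\rho\sigma}F_{\rho\sigma}\,,
\end{equation}
with $S_{\mu\nu}$ symmetric. The Gauss-Bonnet scalar is $\cG$, generalized Kronecker deltas are unnormalized, and $\simeq$ relates Lagrangians with the same field equations. We write $\partial_{k\otimes a}\equiv k_\mu a_\nu\,\partial/\partial M_{\mu\nu}$. The tensors $(k\wedge l)^2\equiv(k\wedge l)_{\mu\nu}(k\wedge l)_{\rho\sigma}$ span the space of curvature tensors.

\section{General procedure}\label{gp}

\subsection{Test Lagrangians}
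We admit every polynomial in $A_\mu$, the Riemann tensor, and their covariant derivatives of any order, contracted with $g_{\mu\nu}$ and $\epsilon_{\mu\nu\rho\sigma}$. The field equations are defined by
\begin{equation}
\delta\!\int\!\sqrt{-g}\,\cL=\int\!\sqrt{-g}\,\left(\cE^{\mu\nu}\delta g_{\mu\nu}+\cE^\mu\delta A_\mu\right).
\end{equation}
The conditions imposed below are linear in $\cL$ and unaffected by constant rescalings of $A_\mu$ and $g_{\mu\nu}$. They therefore hold separately for each piece with a fixed number of derivatives and a fixed number $n$ of vector fields, so the classification applies to power series order by order.

For $n=0$, Lovelock's theorem leaves a constant and $R$. For $n\geq1$, the variation $\delta A_\mu\propto A_\mu$ gives
\begin{equation}\label{euler}
\cL\simeq\frac1nA_\mu\cE^\mu\,,
\end{equation}
so it is enough to determine $\cE^\mu$.

We use two standard facts about the Lorentz group~\cite{Weyl}. Its finite-dimensional representations are completely reducible. Every covariant tensor polynomial in $A_\mu$ is a sum of terms built from $g_{\mu\nu}$, $A_\mu$, and at most one $\epsilon_{\mu\nu\rho\sigma}$, with coefficients polynomial in $X$.

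\subsection{Hessian Conditions}
Our first requirement is that
\begin{itemize}
\item[(i)] $\cE^{\mu\nu}$ and $\cE^\mu$ contain at most second derivatives of $g_{\mu\nu}$ and $A_\mu$.
\end{itemize}
Let $u=(h_{\mu\nu},a_\mu)$ be a direction in field space, and let $u\cdot\cE=h_{\mu\nu}\cE^{\mu\nu}+a_\mu\cE^\mu$. We abbreviate $(h,0)$ to $h$ and $(0,a)$ to $a$. The principal symbol $P(k;u,u')$ is the derivative of $u\cdot\cE$ with respect to the second derivatives of the fields, in the direction $k_\alpha k_\beta u'$. Our second requirement is that
\begin{itemize}
\item[(ii)] $P(k;k,a)=0$ for all covectors $k,a$ and all configurations of $g_{\mu\nu}$ and $A_\mu$.
\end{itemize}
For a Lagrangian $\cL(A,M)$ one has $P(k;a,b)=-\partial_{k\otimes a}\partial_{k\otimes b}\cL$. Thus (ii) with $k=dt$ is the usual Hessian condition $\mathcal H^{0\mu}=0$~\cite{Heisenberg,Allys15,GCR}, imposed on every metric.

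The change of $\cE$ under a diffeomorphism contains no third derivatives of the generator $\xi$. Hence
\begin{equation}\label{gauge}
P(k;k\otimes\xi+\xi\otimes k,u)=-(A\cdot\xi)\,P(k;k,u)\,.
\end{equation}

\subsection{Constraints on the Field Equations}\label{helm}
Write the linearization of $\sqrt{-g}\,\cE$ as $P^{\alpha\beta}\partial_\alpha\partial_\beta+Q^\alpha\partial_\alpha+\dots$, where the coefficients are matrices in field space. Since the equations come from an action, this operator is formally self-adjoint~\cite{Olver}:
\begin{equation}\label{H}
P^{\alpha\beta}=(P^{\alpha\beta})^T\,,\qquad Q^\alpha+(Q^\alpha)^T=2\,\partial_\beta P^{\alpha\beta}\,.
\end{equation}
Let $T_p(k_1,\dots,k_p;u_0,\dots,u_p)$ be the $p$th derivative of $u_0\cdot\cE$ with respect to the second derivatives of the fields, in the directions $k_i\otimes k_i\otimes u_i$. The first relation in \eq{H} exchanges $u_0$ with any $u_i$, so $T_p$ is totally symmetric in the $u$'s. The left-hand side of the second relation contains no third derivatives, so $T_p$ is unchanged by the shifts $k_i\to k_i+ck_j$, $j\ne i$.

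Such shift symmetries are very restrictive. Suppose that a polynomial $\Phi$ has degree two in $k$ and degree $t$ in $a$, and is unchanged by $a\to a+ck$. The operators $k\cdot\partial_a$ and $a\cdot\partial_k$ generate an $\mathfrak{sl}(2)$ algebra, for which $\Phi$ is a highest-weight vector of weight $2-t$. Therefore:
\begin{itemize}
\item[(S1)] If $t>2$, then $\Phi=0$. If $t=2$, then $\Phi$ is also unchanged by $k\to k+ca$.
\item[(S2)] Let $\Phi$ be quadratic in each of $q$ covectors, and unchanged when a multiple of one particular covector is added to any of the others. Then $\Phi$ is a quadratic form in their exterior product, and it vanishes if $q>4$.
\end{itemize}
To obtain (S2), note that (S1) and the commutators of the shifts give invariance under SL($q$), and apply the first fundamental theorem for that group~\cite{Weyl}.

\subsection{Covariantization}\label{count}
Write $\cE^\mu$ in terms of $A$, $M$, $\nabla_{(\alpha}\nabla_{\beta)}A_\rho$, and the Riemann tensor. Let $r$ be the smallest number of Riemann factors among its terms, and put $g=\eta+h$. By \eq{euler}, the action starts at order $h^r$, with a flat space-time Lagrangian $\cL_{(r)}$ in which $h$ enters only through the linearized Riemann tensor. The field equations of $\cL_{(r)}$ are the lowest-order terms of the exact ones, so they obey (i) and (ii).

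For $r\geq1$, $\cL_{(r)}$ is invariant under $\delta h_{\mu\nu}=\partial_\mu\xi_\nu+\partial_\nu\xi_\mu$ at fixed $A_\mu$. Its metric equation $t^{\mu\nu}$ is then identically conserved, and has degree $r-1$ in the linearized Riemann tensor.

The tensors $T_p$ of $\cL_{(r)}$ consequently have two more shift symmetries. By the linearized gauge invariance, they are unchanged by $l\to l+ck_i$ in any metric slot $l\otimes l$. By (ii), if they have at least two vector slots, all set equal to $a$, they are unchanged by $a\to a+ck_i$.

We shall determine $\cL_{(r)}$, subtract a covariant Lagrangian that obeys (i) and (ii) and has the same leading term, and repeat with a larger $r$.

\subsection{Degeneracy of the Theory}\label{degdef}
Take a spacelike hypersurface and Gaussian normal coordinates, $ds^2=-dt^2+\gamma_{ij}dx^idx^j$, with $K_{ij}=\dot\gamma_{ij}/2$. The directions with $h_{0\mu}=0$ complement the four null directions (\ref{gauge}) of $P(dt)$. Restricting $-P(dt)$ to them defines the $10\times10$ kinetic matrix $\cK$, which acts on variations of the velocities $(K_{ij},\dot A_i,\dot A_0)$. When the Lagrangian is written as a function of these velocities, $\cK$ is its Hessian.

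As in Refs.~\cite{LN,KNY}, we call a theory degenerate if $\det\cK=0$ for all field configurations and hypersurfaces. Wherever $\det\cK\neq0$, the field equations determine all ten accelerations and the primary constraint of the Proca field is absent.

\section{Covariantization of flat space-time currents}\label{cur}
We introduce the tensor-valued forms
\begin{equation}
e^\mu=dx^\mu\,,\qquad\psi^\mu=\nabla_\nu A^\mu dx^\nu\,,\qquad R^{\mu\nu}=\tfrac12R^{\mu\nu}{}_{\rho\sigma}dx^\rho\wedge dx^\sigma\,,\qquad\zeta^\mu=R^{\mu\nu}A_\nu\,.
\end{equation}
The exterior covariant derivative sends $A^\mu$ to $\psi^\mu$ and $\psi^\mu$ to $\zeta^\mu$, and it annihilates $e^\mu$ and $R^{\mu\nu}$. Also, $A\cdot e\equiv\bA$ and $A\cdot\psi=-dX$.

Let $[\alpha\beta\gamma\delta]\equiv\epsilon_{\mu\nu\rho\sigma}\alpha^\mu\wedge\beta^\nu\wedge\gamma^\rho\wedge\delta^\sigma$, where $R$ fills two places. Up to numerical factors and the volume form, $[eeR]$, $[e\psi R]$, and $[RR]$ are the Ricci scalar, $G^{\mu\nu}S_{\mu\nu}$, and $\cG$.

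Antisymmetrizing $A_\lambda\epsilon_{\mu\nu\rho\sigma}$ over its five indices gives zero. For $\alpha,\beta\in\{e,\psi\}$, this implies
\begin{gather}
2[A\zeta\alpha\beta]=2X[\alpha\beta R]+(A\cdot\alpha)\wedge[A\beta R]+(A\cdot\beta)\wedge[A\alpha R]\,,\label{sch1}\\
[A\zeta R]=\tfrac12X[RR]\,,\qquad dX\wedge[A\psi\psi\psi]=\tfrac12X[\psi\psi\psi\psi]\,.\label{sch2}
\end{gather}
For any $f(X)$, the divergences that we need are
\begin{align}
d(f[A\psi ee])&=df\wedge[A\psi ee]+f[\psi\psi ee]+f[A\zeta ee]\,,\label{c1}\\
d(f[A\psi\psi e])&=df\wedge[A\psi\psi e]+f[\psi\psi\psi e]+2f[A\zeta\psi e]\,,\label{c2}\\
d(f[A\psi\psi\psi])&=df\wedge[A\psi\psi\psi]+f[\psi\psi\psi\psi]+3f[A\zeta\psi\psi]\,,\label{c3}\\
d(f[AeR])&=df\wedge[AeR]+f[\psi eR]\,,\label{c4}\\
d(f[A\psi R])&=df\wedge[A\psi R]+f[\psi\psi R]+\tfrac12Xf[RR]\,.\label{c5}
\end{align}
Equation~(\ref{c1}) is the fourth-level relation of Ref.~\cite{GCR}.

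Equations~(\ref{c4}) and (\ref{c5}) remove $dX\wedge[AeR]$ and $dX\wedge[A\psi R]$, with any coefficient. Together with \eq{sch1}, Eqs.~(\ref{c1}) and (\ref{c2}) remove $\bA\wedge[AeR]$ and $\bA\wedge[A\psi R]$. Finally, we use \eq{c3} with $f=(G/X)_{,X}$ and \eq{c5} with $f=G/X$, where $G(0)=0$, to find
\begin{equation}
G[RR]+2G_{,X}[\psi\psi R]+\tfrac13G_{,XX}[\psi\psi\psi\psi]\simeq0\,.
\end{equation}
This version of Chern's transgression formula~\cite{Chern} removes $[\psi\psi R]$.

The curvature-free terms produced along the way are exterior products of $e$ and $\psi$. They satisfy (ii) because $\partial_{k\otimes a}\psi^\mu=a^\mu k$ and $k\wedge k=0$. We conclude that \emph{every Lagrangian}
\begin{equation}\label{even}
f(X)[\alpha\beta R]\qquad\text{or}\qquad f(X)\,(A\cdot\alpha)\wedge[A\beta R]\,,\qquad\alpha,\beta\in\{e,\psi\}\,,
\end{equation}
\emph{is equivalent to a combination of $R$, $G^{\mu\nu}S_{\mu\nu}$, and $\cG$ with $X$-dependent coefficients, plus a Lagrangian $\cL(A,M)$ that satisfies the Hessian condition.}

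\section{Implementation of the procedure}\label{imp}

\subsection{First-Order Test Lagrangians}\label{first}
We begin with the polynomials $\cL(A,M)$ that satisfy $\partial_{k\otimes k}\partial_{k\otimes a}\cL=0$. Polarizing $\partial_{k\otimes k}^2\cL=0$ in $k$ gives $\partial_{k\otimes k}\partial_{a\otimes k}\cL=0$ as well. A monomial containing $M_{00}$ can therefore carry no other index $0$ on its factors of $M$.

At fixed $A_\mu$, the solutions form a representation of GL(4). Let $\Phi$ be the highest-weight vector of an irreducible component. It is annihilated by the generators that replace an index $i$ with $0$, and the number of indices $0$ in each of its monomials is the number of columns of its Young diagram.

If $\partial\Phi/\partial S_{00}=0$, commuting this derivative with those generators gives first $\partial\Phi/\partial S_{0i}=0$ and then $\partial\Phi/\partial S_{ij}=0$. The whole component then depends on $F$ alone. Otherwise $\Phi$ contains $M_{00}$, and the diagram has two columns. Conversely, every diagram with at most two columns gives solutions, since three indices $0$ never occur.

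The diagrams of degree $p$ in $S$ have even rows, those of degree $q$ in $F$ have even columns, and each occurs once~\cite{Macdonald}. A two-column diagram in their product arises only by stacking the $p\times2$ rectangle on a diagram of $F$ with at most two columns, and again occurs once. Since there are at most four rows, the possibilities with $p\geq1$ are the minors of $S$ of orders one to four and
\begin{equation}
\tilde F^{\mu\rho}S_{\rho\nu}\,,\qquad\tilde F^{\rho\sigma}S_{\mu\rho}S_{\nu\sigma}\,,\qquad\tilde F^{\mu\alpha}\tilde F^{\nu\beta}S_{\mu\nu}\,,\qquad\tilde F^{\alpha\beta}\tilde F^{\mu\nu}S_{\alpha\mu}S_{\beta\nu}\,.
\end{equation}
We now contract the free indices with $g$, $\epsilon$, and $A$. The first of these tensors is traceless and the second is antisymmetric, so they give one scalar and none, respectively. Parity-odd contractions of the minors vanish by the symmetry of $S$. After a triangular change of basis, we are left with an arbitrary $G_2(A,F)$ and eleven scalars, each multiplied by a function of $X$:
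\begin{gather}
\cD_p=\delta^{\mu_1\dots\mu_p}_{\nu_1\dots\nu_p}M_{\mu_1}{}^{\nu_1}\cdots M_{\mu_p}{}^{\nu_p}\quad(1\le p\leq4)\,,\qquad
\cN_p=\delta^{\mu\mu_1\dots\mu_p}_{\nu\nu_1\dots\nu_p}A_\mu A^\nu M_{\mu_1}{}^{\nu_1}\cdots M_{\mu_p}{}^{\nu_p}\quad(1\le p\leq3)\,,\nonumber\\
U_4=A_\mu\tilde F^{\mu\nu}S_{\nu\rho}A^\rho\,,\qquad U_5=\tilde F^{\mu\alpha}\tilde F^\nu{}_\alpha S_{\mu\nu}\,,\label{list}\\
\tilde U_5=\tilde F^{\mu\alpha}\tilde F^{\nu\beta}A_\alpha A_\beta S_{\mu\nu}\,,\qquad U_6=\tilde F^{\alpha\beta}\tilde F^{\mu\nu}M_{\alpha\mu}M_{\beta\nu}\,.\nonumber
\end{gather}
The currents $fA^\mu$ and $f\tilde F^{\mu\nu}A_\nu$ trade $\cN_1$ for $\cD_1$ and $U_4$ for a term in $G_2$, in curved spacetime too~\cite{KNY,GCR}. We drop these two scalars.

\subsection{Flat Space-Time Lagrangians of Any Order}\label{flat}
Let $r=0$. By (S1), $T_2(k_1,k_2;a,a,a)=0$, so the flat space-time equation is affine in the second derivatives. By (S2), $P(k;a,b)=C(k\wedge a,k\wedge b)$, where $C(A,M)$ has the symmetries of a curvature tensor. The terms with second derivatives in \eq{H} give
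\begin{equation}\label{star}
\partial_{k\otimes a}C(l\wedge a,l\wedge c)=\partial_{l\otimes c}C(k\wedge a,l\wedge a)\,.
\end{equation}
We show that $C$ is the symbol of a first-order Lagrangian.

\emph{Dependence on $S$.} Setting $c=l$ in \eq{star} yields
\begin{equation}\label{star2}
\partial_{l\otimes l}C(k\wedge a,l\wedge a)=0\,.
\end{equation}
By (S1) and (S2), $\partial_{k\otimes k}C(l\wedge a,l\wedge a)=W(w,w)$ for a symmetric tensor $W(A,M)$, where $w$ is the vector dual to $k\wedge l\wedge a$.

Setting $k=l$ in \eq{star} shows that $\partial_{l\otimes c}P(l;a,b)$ is totally symmetric in $a,b,c$. Its derivative $\partial_{k\otimes k}$ vanishes for $b=k$, and hence vanishes altogether by (S1). Thus $\partial_{l\otimes c}W(w,w)=0$. Polarizing the case $c=l$ in $l$ and using \eq{star2}, we also get $\partial_{c\otimes l}W(w,w)=0$.

These two relations hold for every $l$ orthogonal to $w$, so $W(w,w)$ depends on $M$ only through $S(w,w)$. Being quadratic in $w$, it must be affine in $S(w,w)$. Lorentz covariance then gives
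\begin{equation}\label{W}
W_{\mu\nu}=c_1(X)g_{\mu\nu}+c_2(X)A_\mu A_\nu+c_3(X)S_{\mu\nu}\,.
\end{equation}
The three terms are produced by $U_5$, $\tilde U_5$, and $U_6$, respectively. After subtracting them, $C$ depends only on $A$ and $F$.

\emph{Dependence on $F$.} Let $I,J,K,L$ be bivector indices, and let $\partial_I=\partial/\partial F^I$. Under GL(4), the tensor $\partial_IC_{JK}$ has three components, with diagrams $(3,3)$, $(2,2,1,1)$, and $(3,2,1)$. The first two make up the totally symmetric tensors $t_{IJK}$, which come from Lagrangians cubic in $F$ and so satisfy \eq{star}. That equation is not an identity, so it removes the third component. Hence
\begin{equation}
\partial_IC_{JK}=t_{IJK}-\omega_I\epsilon_{JK}\,.
\end{equation}
Applying $\partial_L$ and antisymmetrizing over $L,I,J$ gives $\partial_{[L}\omega_{I]}=0$, because $\epsilon_{JK}$ is a non-degenerate form in six dimensions. Thus $\omega_I=\partial_I\chi$, and $C_{JK}+\chi\epsilon_{JK}$ has a totally symmetric derivative. It is therefore the Hessian of a polynomial in $A$ and $F$, which can be taken Lorentz invariant. Since $\epsilon(k\wedge a,k\wedge b)=0$, a term $G_2(A,F)$ reproduces $C$.

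What remains has first-order field equations, and hence a first-order Lagrangian by \eq{euler}. So \emph{in flat spacetime, $G_2$ and the list (\ref{list}) exhaust the Lagrangians of any order that satisfy (i) and (ii).} Their minimal covariantizations also satisfy (i) and (ii). We subtract them and pass to $r\geq1$.

The function $c_2$ in \eq{W} is read from the field equations, and only $\tilde U_5$ contributes to it. That term is therefore not removable even in flat spacetime. The list conjectured in Ref.~\cite{Allys16} lacks it, and becomes complete once it is added.

\subsection{Covariantization}

\subsubsection{Terms linear in the curvature}
Let $r=1$. By (S1), $T_3$ vanishes when it has three vector slots. By (S2),
\begin{equation}
T_2(k_1,k_2;l\otimes l,a,a)=b(A,M)\,\epsilon(k_1,k_2,l,a)^2\,.
\end{equation}
Thus $t^{\mu\nu}$ is at most quadratic in $\partial\partial A$, and the cubic terms of $\partial_\mu t^{\mu\nu}=0$ arise only when the derivative acts on $b$. We polarize these terms along $k_i\otimes k_i\otimes a_i$, $i=1,2,3$, and contract with $k_{3\nu}$. A single term survives:
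\begin{equation}
\epsilon(k_1,k_2,k_3,a_1)\,\epsilon(k_1,k_2,k_3,a_2)\,\partial_{k_3\otimes a_3}b=0\,.
\end{equation}
Hence $b=b(X)$, which we cancel by subtracting a term $G_6(X)R_{\mu\nu\rho\sigma}\tilde F^{\mu\nu}\tilde F^{\rho\sigma}$.

The leading part of $\cE^\mu$ is now free of $\partial\partial A$, and by \eq{euler} $\cL_{(1)}$ depends only on $A$, $M$, and the Riemann tensor. Its vector equation contains neither $\partial\partial A$ nor derivatives of the curvature, which means that
\begin{equation}\label{lin}
\partial_{k\otimes a}\partial_{k\otimes b}\cL_{(1)}=0\,,\qquad\partial_{k\otimes a}\cL_{(1)}\big|_{{\rm Riem}=(k\wedge l)^2}=0\,.
\end{equation}
Take the part of $\cL_{(1)}$ of degree $q$ in $M$, apply $\partial_{k_1\otimes a_1}\cdots\partial_{k_q\otimes a_q}$, and evaluate at ${\rm Riem}=(k\wedge l)^2$. By \eq{lin}, the result $\Phi$ is antisymmetric in the $k_i$ and vanishes whenever $k_1\wedge\dots\wedge k_q\wedge k\wedge l=0$. In particular, $q\leq2$.

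The maximal minors of a generic matrix generate a prime ideal~\cite{BV}. Therefore $\Phi$ is a combination of the components of this exterior product, with coefficients bilinear in $k$ and $l$. The coefficients may be taken antisymmetric, since $\Phi$ is symmetric under $k\leftrightarrow l$. This says that $\cL_{(1)}$ is a sum of four-forms
\begin{equation}
c_{\mu\nu\rho\sigma}(A)\,R^{\mu\nu}\wedge\alpha^\rho\wedge\beta^\sigma\,,\qquad\alpha,\beta\in\{e,\psi\}\,,
\end{equation}
where $c$ can be chosen covariant by complete reducibility.

If $c$ contains $\epsilon$, we obtain the terms (\ref{even}) and $[A\zeta\alpha\beta]$, which \eq{sch1} reduces to them. By Section~\ref{cur}, all of these are equivalent to terms of \eq{general} below, and we subtract them.

If $c$ contains no $\epsilon$, the identity $R^{\mu\nu}\wedge e_\nu=0$ leaves three parity-violating terms. One is $f(X)R^{\mu\nu}\wedge\psi_\mu\wedge\psi_\nu$, which the current $f\zeta^\mu\wedge\psi_\mu$ removes up to terms quadratic in the curvature. The other two are
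\begin{equation}\label{odd}
\Theta\wedge\zeta^\mu\wedge\psi_\mu\,,\qquad\Theta=\theta_1(X)\,\bA+\theta_2(X)\,dX\,.
\end{equation}

\subsubsection{Absence of parity-violating curvature couplings}
We now show that no terms of higher order in the curvature can complete \eq{odd} to a theory obeying (i) and (ii). In such a theory, let $\rho(k,l)\equiv P(k;k,l\otimes l)$. Equation~(\ref{gauge}) with $u=k$, together with (ii), shows that $\rho$ is unchanged by $l\to l+ck$. With $u=l\otimes l$ it gives
\begin{equation}\label{plane}
P(k;k\otimes\xi+\xi\otimes k,l\otimes l)=-(A\cdot\xi)\,\rho(k,l)\,.
\end{equation}
Restrict $k,l,\xi$ to a two-plane, on which $k\wedge l$ is a number. There $\rho=(Y\cdot k)(k\wedge l)^2$ for some $Y$. Under the SL(2) group of the plane, the metric-metric symbol has spin content $1\otimes(2\oplus0)$, which includes no singlet. The singlet $A\wedge Y$ on the right-hand side of \eq{plane} must then vanish. Consequently,
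\begin{equation}\label{kA}
\rho(k,l)=0\qquad\text{whenever}\qquad k\cdot A=0\,.
\end{equation}

At zero curvature, $\rho$ is proportional to the part of $k\cdot\cE$ linear in the curvature, evaluated at $(k\wedge l)^2$. It is thus fixed by \eq{odd} alone. Varying that expression with $\delta A=k$ and $k\cdot A=0$, so that $\delta X=0$, we find
\begin{equation}
\theta_1\,k\wedge\zeta^\mu\wedge\psi_\mu+d\Theta\wedge\zeta^\mu k_\mu+2\,\Theta\wedge R^{\mu\nu}k_\nu\wedge\psi_\mu\,.
\end{equation}
Take $A$ spacelike, $k$ null, and ${\rm Riem}=(k\wedge l)^2$. The first two terms vanish, and \eq{kA} becomes
\begin{equation}
(k\cdot l)\,(\theta_1\bA+\theta_2\,dX)\wedge k\wedge l\wedge(k\cdot\psi)=0\,.
\end{equation}
Since $M$ is arbitrary, the one-forms $dX$ and $k\cdot\psi$ can be chosen independently. Hence $\theta_1=\theta_2=0$.

\subsubsection{Terms of higher order in the curvature}
Let $r\geq2$. The tensor $t^{\mu\nu}$ is determined by $T_{r-1}$ with $r$ metric slots. By (S2), this is a quadratic form in an exterior product of $2r-1$ covectors. For $r\geq3$ it vanishes, so $\cL_{(r)}\simeq0$, which contradicts the definition of $r$.

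For $r=2$, we get $t^{\mu\nu}=L^{\mu\alpha\nu\beta}N_{\alpha\beta}$. Here $L^{\mu\nu\alpha\beta}=\frac14\epsilon^{\mu\nu\rho\sigma}\epsilon^{\alpha\beta\gamma\delta}R_{\rho\sigma\gamma\delta}$, and $N_{\alpha\beta}(A,\partial A,\partial\partial A)$ is symmetric. Conservation for arbitrary curvature requires $\partial_{[\mu}N_{\alpha]\beta}=0$.

By the algebraic Poincar\'e lemma, a closed one-form polynomial in the fields and their derivatives, with no constant term, is the differential of such a polynomial~\cite{Olver}. Applying the lemma twice gives $N_{\alpha\beta}=\partial_\alpha\partial_\beta f$. Since $N$ is second order, $f$ contains no derivatives, so $f=f(X)$. The resulting $t^{\mu\nu}$ is, up to a factor, that of $f(X)\cG$. Subtracting this term ends the induction.

\subsubsection{The complete action}
Collecting all the subtracted terms, we define
\begin{align}
\cL_{\rm GP}={}&G_2(A,F)+G_3\cD_1+G_4R+G_{4,X}\cD_2+G_5G^{\mu\nu}S_{\mu\nu}-\tfrac16G_{5,X}\cD_3\nonumber\\
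&-g_5U_5-\tilde g_5\tilde U_5+\tfrac14G_6R_{\mu\nu\rho\sigma}\tilde F^{\mu\nu}\tilde F^{\rho\sigma}+\tfrac12G_{6,X}U_6\,,\label{GP}\\[4pt]
\cL={}&\cL_{\rm GP}+f_4\cN_2+f_5\cN_3+\beta_4\cD_2+\beta_5\cD_3+\beta_6U_6+p_6\cD_4+q_6\cG\,,\label{general}
\end{align}
where all the coefficients are functions of $X$.

The subtractions were legitimate because each term separately satisfies (i) and (ii). For the first-order terms, this follows from Section~\ref{first}. The four curvature couplings have second-order equations by the Bianchi identities for the Riemann and Faraday tensors, as is known from the GP and scalar Gauss-Bonnet theories~\cite{Heisenberg,BJH,Horndeski74}. Only the $G_6$ coupling puts second derivatives of $A_\mu$ into $\cE^\mu$. It does so through $L^{\nu\mu\alpha\beta}\nabla_\nu F_{\alpha\beta}$, which obeys (ii). We have thus proved the following.

\medskip
\noindent\textbf{Theorem 1.} \emph{A polynomial Lagrangian, of any derivative order, satisfies (i) and (ii) if and only if it is equivalent to \eq{general} with polynomial functions. Equation~(\ref{general}) satisfies (i) and (ii) for arbitrary smooth functions as well.}
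\medskip

Up to normalization, the four BGP terms of Ref.~\cite{HKT} are those with coefficients $f_4$, $f_5$, $\tilde g_5$, and $\beta_6$. The Lagrangian of Ref.~\cite{GCR} corresponds to the $(G_4,f_4)$ sector. The term $p_6\cD_4$ is a divergence in flat spacetime~\cite{BJdRH}, and is the sixth-level instance of the mechanism of Ref.~\cite{GCR}. The coupling $q_6\propto X$ appears in Ref.~\cite{GengLu}. Parity can be violated only inside $G_2$.

\subsection{Kinetic Matrix}\label{kin}
From now on, the functions in \eq{general} need only be smooth. We use the coordinates of Section~\ref{degdef}, with $D_i$ the spatial covariant derivative. In three-dimensional expressions $A$ means $A_i$, and
\begin{equation}
s^2\equiv A_iA^i=A_0^2-2X\,,\qquad\sigma_{ij}\equiv D_{(i}A_{j)}\,,\qquad E_i\equiv F_{0i}\,,\qquad B^i\equiv\tfrac12\epsilon^{ijk}F_{jk}\,.
\end{equation}
The components of $M$ are $M_{00}=\dot A_0$ and
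\begin{equation}
x_i\equiv M_{0i}=\dot A_i-(KA)_i\,,\qquad y_i\equiv M_{i0}=D_iA_0-(KA)_i\,,\qquad m_{ij}\equiv M_{ij}=D_iA_j-A_0K_{ij}\,.
\end{equation}
It follows that $\dot X=A_0\dot A_0-A\cdot x$ and $D_iX=A_0y_i-m_{ij}A^j$. For spatial matrices we define
\begin{equation}
\la m,m'\ra\equiv\tr m\tr m'-\tr(mm')\,,\qquad\la m,m',m''\ra\equiv\delta^{ijk}_{pqr}\,m_i{}^p\,m'_j{}^q\,m''_k{}^r\,,
\end{equation}
and we write $AA$ for $A\otimes A$. Expanding the minors gives
\begin{equation}
\cD_2=-2\dot A_0\tr m+2\,x\cdot y+\la m,m\ra\,,\qquad\cD_3=-3\dot A_0\la m,m\ra+6\la y\otimes x,m\ra+\la m,m,m\ra\,.
\end{equation}
The coefficients of $\dot A_0$ in $\cD_4$, $\cN_2$, $\cN_3$, and $U_6$ are $-4\la m,m,m\ra$, $-2\la AA,m\ra$, $-3\la AA,m,m\ra$, and $2m_{ij}B^iB^j$. Its coefficients in $\cD_1$, $U_5$, and $\tilde U_5$ contain no velocities.

Terms at most linear in the velocities do not contribute to $\cK$. Omitting them, the first two curvature couplings become
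\begin{align}
G_4R&\simeq-G_4\la K,K\ra-2\dot G_4\tr K\,,\label{T4}\\
G_5G^{\mu\nu}S_{\mu\nu}&\simeq\dot G_5\left(\la K,\sigma\ra-\tfrac12A_0\la K,K\ra\right)-\la K,DG_5\otimes(\dot A-2KA)\ra-\tfrac12(A\cdot DG_5)\la K,K\ra\,.\label{T5}
\end{align}
The first formula is standard. For the second, we use, up to intrinsic curvature terms,
\begin{equation}
G^{00}=\tfrac12\la K,K\ra\,,\qquad G^{0i}=D^i\tr K-D_jK^{ji}\,,\qquad G^{ij}S_{ij}=-\la\dot K+K^2,S\ra-\tfrac12\la K,K,S\ra\,,
\end{equation}
where $\dot K=\partial_tK^i{}_j$ and $S=\sigma-A_0K$. The terms with $A_0$ and $\dot A_0$ combine through $\tr K\la K,K\ra-2\la K^2,K\ra=\la K,K,K\ra$. The term $\la\dot K,\sigma\ra$ is integrated by parts with
\begin{equation}
\dot\sigma_{ij}=D_{(i}\dot A_{j)}-A^k\left(2D_{(i}K_{j)k}-D_kK_{ij}\right).
\end{equation}
Spatial integrations by parts give $G^{0i}V_i\simeq-\la K,DV\ra$ for any $V_i$, and $G_5\la K,A^kD_kK\ra\simeq-\frac12D_k(G_5A^k)\la K,K\ra$. All the terms with undifferentiated $G_5$ then cancel, leaving \eq{T5}.

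We shall need only two rows of $\cK$. Below, $\doteq$ denotes equality up to terms without velocities.

\subsubsection{The temporal direction}
Let $\Pi\equiv\partial/\partial\dot A_0$ and $v\equiv\cK(\Pi,\cdot)$. The contributions of the last two curvature couplings are read from the accelerations in $\cE^0$, which occur in $-G_{6,X}A_0\dot K_{ij}B^iB^j+q_{6,X}A_0\cG$. Adding all the pieces, the GP terms cancel. Apart from the term $-q_{6,X}A_0\,\partial\cG/\partial\dot K$, the row $v$ is the velocity gradient of
\begin{equation}\label{Pi}
\Pi\cL\doteq-2\beta_4\tr m-3\beta_5\la m,m\ra-4p_6\la m,m,m\ra+2\beta_6\,m_{ij}B^iB^j-2f_4\la AA,m\ra-3f_5\la AA,m,m\ra\,.
\end{equation}
On an FLRW configuration, $A_i=0$, $K^i{}_j=H\delta^i_j$, and $\cG=24(\dot H+H^2)(H^2+\kappa)$, where $\kappa$ is the spatial curvature. The only component of $v$ is then the one along $\delta K^i{}_j=\delta^i_j$:
\begin{equation}\label{v0}
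v_0=6\beta_4A_0-36\beta_5A_0^2H+72p_6A_0^3H^2-24q_{6,X}A_0(H^2+\kappa)\,.
\end{equation}

\subsubsection{The disformal direction}
Let $\Delta$ be the derivative in velocity space along
\begin{equation}
\delta K=AA\,,\qquad\delta\dot A_i=0\,,\qquad\delta\dot A_0=A_0(4X-A_0^2)\,.
\end{equation}
Modulo the null directions (\ref{gauge}), this is $u=(2A_\mu A_\nu,0)$. With $k=dt$, it acts as
\begin{equation}\label{DM}
\Delta M_{\mu\nu}=-A_0A_\mu A_\nu+2X(k_\mu A_\nu+A_\mu k_\nu)\,,
\end{equation}
so that $\Delta x=\Delta y=-s^2A$, $\Delta m=-A_0AA$, $\Delta\dot X=4X^2$, and $\Delta F=0$. Each term of \eq{DM} contains a factor $A$, so antisymmetry gives $\Delta\cN_p=\Delta\tilde U_5=0$. Also, $\Delta G_2=0$ and $\Delta\cD_1\doteq0$.

At the fourth level,
\begin{align}
\Delta(G_4R)&=-2G_4\la AA,K\ra-2G_{4,X}\left(4X^2\tr K+s^2\dot X\right),\\
\Delta\cD_2&\doteq2s^2\left(\dot X+A\cdot KA\right)+2A_0^2(4X-A_0^2)\tr K+2A_0^2\la AA,K\ra\,.
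\end{align}
The GP combination of these is $-2\bar G_4\la AA,K\ra$, where $\bar G_4\equiv G_4-2XG_{4,X}$.

At the fifth level,
\begin{align}
\Delta(G_5G^{\mu\nu}S_{\mu\nu})\doteq{}&G_{5,X}\Big[-\frac{2X^2}{A_0}\la m,m\ra+\dot X\la AA,m\ra-\la AA,DX\otimes\dot A\ra+(A\cdot DX)\la AA,K\ra\Big]\,,\label{D5a}\\
-\tfrac16\Delta\cD_3={}&\left(2XA_0-\tfrac12A_0^3\right)\la m,m\ra-A_0\dot A_0\la AA,m\ra+s^2\la A\otimes x+y\otimes A,m\ra\nonumber\\
&+A_0\la y\otimes x,AA\ra+\tfrac12A_0\la AA,m,m\ra\,.\label{D5b}
\end{align}
To add them, take $A$ along the third axis. Let $b,c=1,2$, $\tau=m_{bb}$, and $d=2\det(m_{bc})$. Then
\begin{gather}
\la m,m\ra=d+2m_{33}\tau-2m_{3b}m_{b3}\,,\qquad\la AA,m\ra=s^2\tau\,,\qquad\la AA,m,m\ra=s^2d\,,\nonumber\\
\la A\otimes x+y\otimes A,m\ra=s\left[(x_3+y_3)\tau-x_bm_{b3}-y_bm_{3b}\right].
\end{gather}
The bracket in \eq{D5a} plus \eq{D5b} equals
\begin{equation}
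\frac X{A_0}\,s^2d+\frac{s^3}{A_0}\left(\sigma_{bb}\,D_3X-D_3A_b\,D_bX\right),
\end{equation}
and the second term contains no velocities.

Finally, $\tilde F^{\mu\alpha}\tilde F^\nu{}_\alpha$ has components $B^2$, $-(E\times B)^i$, and $E^2\gamma^{ij}-E^iE^j-B^iB^j$. Contracting it with \eq{DM} gives $\Delta U_5$. For $\beta_4=\beta_5=\beta_6=p_6=q_{6,X}=0$, and leaving aside the $G_6$ terms, we arrive at
\begin{equation}\label{Delta}
A_0\Delta\cL\doteq2\bar G_4\la AA,m\ra+XG_{5,X}\la AA,m,m\ra+g_5A_0\left[A_0|A\times E|^2-2s^2A\cdot(E\times B)\right].
\end{equation}

The $G_6$ terms will be needed only at points where $F_{\mu\nu}=0$. There they do not contribute to the metric-metric block of $\cK$. Their mixed block comes from the term $G_6L^{\nu\mu\alpha\beta}\nabla_\nu F_{\alpha\beta}$ of $\cE^\mu$. The accelerations in the direction $\Delta$ change the Riemann tensor by a multiple of $(k\wedge A)^2$. Up to a non-zero numerical factor, the $G_6$ terms therefore add
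\begin{equation}\label{D6}
G_6\,(A\times\delta\dot A)^i\,A^jD_iB_j
\end{equation}
to the row $\cK(\Delta,\cdot)$.

\subsection{Scalar Sector of the Theory}\label{stu}
We now restore the St\"uckelberg field, $A_\mu=\hat A_\mu+\nabla_\mu\phi$, and ask when the equations for $g_{\mu\nu}$, $\hat A_\mu$, and $\phi$ are all second order. Condition (i) is necessary. So is the absence of third derivatives of $\phi$, which reads $P(k;k,u)=0$ for all $u$. This is condition (ii) together with $v=0$.

These conditions are also sufficient. By the symmetry of $P$, the scalar equation $\nabla_\mu\cE^\mu=0$ has no third derivatives of $g_{\mu\nu}$ or $\hat A_\mu$ and no fourth derivatives of $\phi$. Its linearization in $\phi$ is a real self-adjoint scalar operator. Such an operator has even order, so third derivatives of $\phi$ are absent too.

If $v$ vanishes identically, \eq{v0} gives $\beta_4=\beta_5=p_6=q_{6,X}=0$. The three remaining terms of \eq{Pi} are independent, so $\beta_6=f_4=f_5=0$ as well. Theorem~1 then yields the following.

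\medskip
\noindent\textbf{Theorem 2.} \emph{A polynomial Lagrangian, of any derivative order, has second-order equations for $g_{\mu\nu}$, $\hat A_\mu$, and $\phi$ if and only if it is equivalent to $\cL_{\rm GP}$ in \eq{GP}.}

\subsection{Degeneracy Conditions}
On an FLRW configuration, isotropy splits $\cK$ into three blocks. There is a multiple $q_T$ of the identity on traceless $\delta K$, a multiple $q_V$ of the identity on $\delta\dot A_i$, and a $2\times2$ block in which $\cK(\Pi,\Pi)=0$. The numbers $q_T$ and $q_V$ are the kinetic coefficients of the tensor and vector modes~\cite{HKT}.

We work on an open interval of $X>0$, and assume that for each $X$ some FLRW configuration has $q_Tq_V\neq0$. The inequality then holds on an open set of values of $H$ and $\kappa$.

\subsubsection{Necessary conditions}
On FLRW configurations, $\det\cK\propto v_0^2\,q_T^5\,q_V^3$. Degeneracy and \eq{v0} therefore give $\beta_4=\beta_5=p_6=q_{6,X}=0$.

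Let $\cM$ be the $9\times9$ block of $\cK$ with $\delta\dot A_0=0$. Wherever it is invertible,
\begin{equation}\label{schur}
\det\cK=-\left(v\,\cM^{-1}v\right)\det\cM\,.
\end{equation}
On FLRW configurations, the terms of Section~\ref{kin} that contribute to the metric part of $\cM$ are all multiples of $\la K,K\ra$ or $\la K,K,K\ra$. Hence $\cM$ reduces there to $\cM_0=-q_T\la\delta K,\delta K\ra+q_V|\delta\dot A|^2$. For a covector $\varrho=(\varrho_K,\varrho_A)$,
\begin{equation}\label{M0}
\varrho\,\cM_0^{-1}\varrho=\frac{\tr\varrho_K^2-\frac12(\tr\varrho_K)^2}{q_T}+\frac{|\varrho_A|^2}{q_V}\,.
\end{equation}

We now deform the field and its derivatives at one point away from their FLRW values, keeping $X$ fixed. First add a small magnetic field, with $A_i=0$. By \eq{Pi}, $v_K=-2\beta_6A_0\,B\otimes B$, so
\begin{equation}
v\,\cM^{-1}v=\frac{2\beta_6^2A_0^2}{q_T}|B|^4+O(|B|^5)\,.
\end{equation}
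Degeneracy thus requires
\begin{equation}\label{deg1}
\beta_4=\beta_5=\beta_6=p_6=q_{6,X}=0\,.
\end{equation}

Next, let $s\neq0$ and $(f_4,f_5)\neq(0,0)$. For any number $\lambda$, put $z=A_0\Delta-\lambda\Pi$. Decompose it as $z=z_0+c\,\Pi$, where $z_0$ has only the component $\delta K=A_0AA$. The restriction of $\cK(z,\cdot)$ to the nine directions of $\cM$ is $\varrho=\cM z_0+c\,v$.

Brackets with two entries $AA$ vanish. Wherever $F=0$ or the $G_6$ terms are absent, Eqs.~(\ref{Pi}), (\ref{Delta}), and (\ref{D6}) therefore give $v(z_0)=0$ and $\cM(z_0,z_0)=0$. It follows that $\varrho\,\cM^{-1}\varrho=c^2\,v\,\cM^{-1}v$. By \eq{schur}, degeneracy implies
\begin{equation}\label{null}
\varrho\,\cM^{-1}\varrho=0\qquad\text{for every }\lambda\,.
\end{equation}
The metric part of $\varrho$ is
\begin{equation}
\varrho_K(\delta K)=-2A_0\left\la AA,\ \delta K,\ (\bar G_4+\lambda f_4)\mathbf 1+(XG_{5,X}+3\lambda f_5)\,m\right\ra.
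\end{equation}
Choose $H$ with $q_Tq_V\ne0$ and $f_4\neq3A_0Hf_5$, and fix $\lambda$ by
\begin{equation}\label{lam}
\bar G_4+\lambda f_4=A_0H\left(XG_{5,X}+3\lambda f_5\right).
\end{equation}
Then $\varrho=0$ when $m=-A_0H\mathbf 1$ and $F=\nabla F=0$. We perturb this configuration in three ways, with $A$ along the third axis. Each time we divide \eq{null} by $\varepsilon^2s^4$ and let $\varepsilon,s\to0$, so that \eq{M0} applies.

\begin{enumerate}
\item Add $\varepsilon\,{\rm diag}(1,-1,0)$ to $\sigma$. Then $\varrho_A=0$ and $\varrho_K=2\varepsilon s^2A_0(XG_{5,X}+3\lambda f_5)\,{\rm diag}(1,-1,0)$. Hence both sides of \eq{lam} vanish.
\item Take $F=0$ and $D_1B_3=\varepsilon$. By \eq{D6}, $\varrho_K=0$ and $|\varrho_A|\propto|\varepsilon s^2G_6|$. Hence $G_6=0$ on the open set where $(f_4,f_5)\neq(0,0)$, and the $G_6$ terms are absent there.
\item Take $E_1=\varepsilon$ and $B=0$. By \eq{Delta}, $\varrho_K=0$ and $|\varrho_A|=2|\varepsilon g_5|s^2A_0^2$. Hence $g_5=0$.
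\end{enumerate}
Eliminating $\lambda$, we obtain
\begin{equation}\label{deg2}
g_5=G_6=0\quad\text{and}\quad XG_{5,X}\,f_4=3\,(G_4-2XG_{4,X})\,f_5\qquad\text{wherever }(f_4,f_5)\neq(0,0)\,.
\end{equation}

\subsubsection{Sufficiency}
Assume Eqs.~(\ref{deg1}) and (\ref{deg2}). Where $f_4=f_5=0$, \eq{Pi} shows that $\Pi$ is a null vector of $\cK$. Elsewhere there is a function $\lambda(X)$ such that $\bar G_4=-\lambda f_4$ and $XG_{5,X}=-3\lambda f_5$. Equations~(\ref{Pi}) and (\ref{Delta}) then give
\begin{equation}
(A_0\Delta-\lambda\Pi)\cL\doteq0\,,
\end{equation}
so $z$ is a null vector on every configuration. It is non-zero for $A_0s\neq0$, and $\det\cK=0$ everywhere by continuity. This proves our last result.

\medskip
\noindent\textbf{Theorem 3.} \emph{Consider \eq{general} on an interval of $X>0$ where, for each $X$, some FLRW configuration has $q_Tq_V\neq0$. The theory is degenerate if and only if Eqs.~(\ref{deg1}) and (\ref{deg2}) hold. These conditions are sufficient for either sign of $X$, with no assumption on $q_T$ and $q_V$.}
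\medskip

The relation between $f_4$ and $f_5$ has the form known from the beyond Horndeski theory~\cite{CHKT,BenAchour}, and the $(G_4,f_4)$ sector is degenerate, in agreement with Ref.~\cite{KNY}. The conditions on $\beta_6$, $g_5$, and $G_6$ have no scalar counterpart. For instance, adding either $f_4\cN_2$ or Horndeski's gauge-invariant coupling to the Einstein-Proca action preserves the degeneracy, but adding both does not. Every BGP theory has $v=0$ on FLRW backgrounds, which explains why the analysis of Ref.~\cite{HKT} finds no extra mode.

\subsubsection{The secondary constraint}
In a field theory, a primary constraint need not generate a secondary one, so we check this point. Define
\begin{equation}
J^\mu=\lambda\,\cE^\mu+2A^\mu A_\alpha A_\beta\,\cE^{\alpha\beta}\,,\qquad Z\varphi=\left(2A_\mu A_\nu A^\rho\nabla_\rho\varphi\,,\ \lambda\nabla_\mu\varphi\right).
\end{equation}
For $f_4=f_5=0$, take instead $J^\mu=\cE^\mu$ and $Z\varphi=(0,\nabla_\mu\varphi)$. The symbol of $Z$ is the null vector found above, so $J^0$ contains no accelerations. The equation $J^0=0$ is the primary constraint.

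Let $\mathcal O$ be the linearized field operator. Since $P(k)$ annihilates the symbol of $Z$ for all $k$, the operator $Z^\dagger\mathcal O$ has order at most two. Its second-order symbol $\ell$ is, up to sign, that of $\nabla_\mu J^\mu$. The scalar operator $Z^\dagger\mathcal OZ$ is real and self-adjoint, so its third-order symbol vanishes. Thus $\ell$ annihilates the null vector. By diffeomorphism invariance, it also annihilates the directions (\ref{gauge}).

Wherever $\cK$ has rank nine, $\ell$ is therefore a combination of the rows of $\cK$. The field equations then eliminate all the accelerations from $\nabla_\mu J^\mu=0$, which gives the secondary constraint. When these two constraints are independent and there is no further gauge symmetry or constraint, the count of degrees of freedom is $(20-2\times4-2)/2=5$.

\section{Conclusions}\label{con}
The GP and BGP theories were built by writing candidate interactions level by level, a method that cannot show that the list has ended. We have derived the complete list from second-order field equations and the Hessian condition. Allowing arbitrary polynomial curvature couplings and higher derivatives leads to \eq{general} and nothing else. This extends the construction of Ref.~\cite{GCR} to all levels, and proves the conjecture of Ref.~\cite{Allys16} once the term $\tilde U_5$ is included. It also shows that the action of Ref.~\cite{Domenech} is the only one with second-order St\"uckelberg equations.

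The question left open in Ref.~\cite{HKT} has a different answer for each of the BGP terms. The $\tilde g_5$ term never affects the degeneracy conditions. The sixth-level term always destroys the primary constraint, as a magnetic background reveals. The $f_4$ and $f_5$ terms preserve it only when they satisfy \eq{deg2}, which excludes the couplings $g_5$ and $G_6$. Models that violate these conditions lose the constraint on general backgrounds, even though linear cosmological perturbations show only five modes.

Theorems~1 and~2 concern polynomial Lagrangians and power series, and the necessity part of Theorem~3 assumes kinetic terms for the tensor and vector modes. Degenerate theories that violate the Hessian condition, such as the remaining classes of Ref.~\cite{KNY}, lie outside our classification. We have not considered matter couplings, and degeneracy does not by itself ensure positive kinetic energies or real propagation speeds. These must still be checked on each background of interest.

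\end{document}
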